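\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\Fto}{\stackrel{\mathcal{F}}{\longrightarrow}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\intcurr}{\mathbf{I}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\set}{\operatorname{set}}
\newcommand{\rstr}{\:\mbox{\rule{0.1ex}{1.2ex}\rule{1.1ex}{0.1ex}}\:}

\begin{document}

\title[Lifting Fillings to Finite Covers]{Lifting Fillings and the
Intrinsic Flat Convergence of Finite Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Sinaei and Sormani that
$\delta$-covers of a fixed finite order subconverge, in the intrinsic
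flat sense, to a disjoint union of covering spaces of the limit of the
base manifolds. We write down the limit by a diagonal argument and prove
convergence by lifting the fillings that exist downstairs. The proof
uses no compactness theorem for currents and no intrinsic flat
Arzela-Ascoli or Bolzano-Weierstrass theorem. It needs no bound on
volume.
\end{abstract}

\maketitle

\section{Introduction}

A covering map whose sheets stay a definite distance apart can often be
carried to a limit. Sormani and Wei made this precise for
Gromov-Hausdorff convergence using the $\delta$-cover,
$\tilde M^\delta$, which unwraps all loops except those generated inside
balls of radius $\delta$ \cite{SorWei1,SorWei3}. Under the intrinsic
flat convergence of Sormani and Wenger \cite{SorWen}, regions of a
manifold may disappear, and a sequence of connected covers may fall
apart in the limit. Sinaei and Sormani gave examples of this in
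\cite{SinSor}, and showed that for covers of a fixed finite order the
pieces are still covering spaces.

Throughout, $M_j$ are compact connected oriented Riemannian manifolds
with
\begin{equation}\label{Dm}
\dim(M_j)=m\ge 1,\qquad \diam(M_j)\le D_0 .
\end{equation}
We give a new proof of their main result, \cite[Theorem 1.1]{SinSor}.

\begin{thm}\label{main}
Let $M_j$ satisfy (\ref{Dm}) and let $M_j\Fto M_\infty$, where
$M_\infty\neq\mathbf{0}$ is connected. Assume that each $\delta$-cover
$\pi_j:\tilde M_j^\delta\to M_j$ has the same finite order $N$.

Then, along a subsequence, $\tilde M_j^\delta\Fto M_\infty^\delta$, where
$M_\infty^\delta$ has $N_1$ connected components, all isometric to one
another. Each component is a covering space of $M_\infty$ of order $N_2$,
with $N_1N_2=N$, and is covered by the $\delta$-cover
$\tilde M_\infty^\delta$ of $M_\infty$.
\end{thm}

As in \cite{SinSor}, the final assertion presupposes that
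$\tilde M_\infty^\delta$ is defined (see Subsection~\ref{sub-delta}). The
statement in \cite{SinSor} also assumes a uniform bound on volume. We do
not need one, and our manifolds may have boundary.

The proof in \cite{SinSor} obtains an unknown limit from Wenger's
Compactness Theorem \cite{Wen-cpt}. It then recovers the covering map,
the fibers and the deck transformations of that limit from three results
of Sormani \cite{Sor-AA}: an Arzela-Ascoli Theorem, a Bolzano-Weierstrass
Theorem, and a lemma on the convergence of balls. We know of no other
proof, and we use none of these four results.

Instead we construct the limit first, as a space with a free action of
the deck group, so that it is a cover from the outset. To see that it is
the limit we use one estimate, Proposition~\ref{prop-fill}: if a current
has a small filling, then so does its lift. The reason is that a cover
with separated sheets extends over a neighborhood of definite size in
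any ambient space. Apart from basic properties of currents, we need only
slicing, the product of a current with an interval, and the fact that a
converging sequence can be placed in one metric space.

Several of our devices have precedents. The diagonal argument is the one
behind Gromov's precompactness theorem and its equivariant form
\cite{BBI,FY}. Comparing fillings through Lipschitz maps into
$\ell^\infty$ goes back to Gromov \cite{Gro}. Pankka and Soultanis pull
back currents under branched covers of cohomology manifolds \cite{PS};
Lemma~\ref{lem-lift} is an elementary unbranched analogue. Adams, Heim
and Peterson study how quotients by group actions pass to Vietoris-Rips
and \v{C}ech thickenings \cite{AHP}, which is close in spirit to our
extension of a cover. The use of deck transformations to identify the
components comes from \cite{SinSor}.

Section~\ref{sec-back} contains the background. In
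Section~\ref{sec-lift} we lift currents and their fillings, and in
Section~\ref{sec-proof} we prove Theorem~\ref{main}. We end with a
question.

\section{Background}\label{sec-back}

Subsections~\ref{sub-curr} and~\ref{sub-flat} state the results on
currents and intrinsic flat convergence that we cite.
Subsection~\ref{sub-delta} records the elementary metric properties of
$\delta$-covers.

\subsection{Integral Currents}\label{sub-curr}

We use the currents of Ambrosio and Kirchheim \cite{AK}, with the usual
notation: $\intcurr_k(Z)$ for integral currents, $\|R\|$ for the mass
measure, $\mass(R)$ for the mass, and $\set(R)$ for the set where $\|R\|$
has positive lower $k$-density. Spaces carrying currents are taken to be
complete and separable, which is no loss since currents have separable
support. A current on a closed subset is identified with the
corresponding current on the whole space.

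\begin{thm}[Slicing, {\cite[Theorems 5.6 and 5.7]{AK}}]\label{slice}
Given $Q\in\intcurr_{m+1}(Z)$, a $1$-Lipschitz function $\rho:Z\to\R$ and
$r>0$, there is $t\in(0,r)$ such that, for $U=\{\rho\le t\}$, the current
$Q\rstr U$ is integral and
\[
\mass\big(\partial(Q\rstr U)-(\partial Q)\rstr U\big)\le \mass(Q)/r .
\]
\end{thm}

\begin{thm}[Products, {\cite[Section 2]{Wen-iso}}, after
{\cite[Section 10]{AK}}]\label{product}
If $Z$ is bounded and $R\in\intcurr_k(Z)$, then
\[
([0,1]\times R)(f,u_0,\dots,u_k)=\sum_{i=0}^k(-1)^i\int_0^1
R\Big(f\frac{\partial u_i}{\partial t},u_0,\dots,\widehat{u_i},\dots,u_k\Big)\,dt
\]
defines an integral current on $[0,1]\times Z$ with boundary
$[1]\times R-[0]\times R-[0,1]\times\partial R$.
\end{thm}

\subsection{Intrinsic Flat Convergence}\label{sub-flat}

The flat distance in $Z$ is
\[
d_F^Z(T,T')=\inf\{\mass(P)+\mass(Q):\ T-T'=P+\partial Q\},
\]
where $P\in\intcurr_m(Z)$ and $Q\in\intcurr_{m+1}(Z)$. An integral current
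space $(X,d,T)$ is a metric space with a current $T\in\intcurr_m(\bar X)$
on its completion such that $\set(T)=X$. The intrinsic flat distance
$d_\F$ between two such spaces is the infimum of the flat distances
between their currents, over all distance preserving embeddings into a
common space.

\begin{thm}[{\cite[Theorem 4.2]{SorWen}}]\label{embed}
If $(X_j,d_j,T_j)\Fto(X,d,T)$, then all the $X_j$ and $X$ embed
isometrically in one complete separable space $Z$, in which
$d_F^Z(T_j,T)\to0$.
\end{thm}

In this situation every $x\in X$ is a limit in $Z$ of points of $X_j$.
Indeed, mass is lower semicontinuous on open sets, so
$\liminf_j\|T_j\|(B(x,t))\ge\|T\|(B(x,t))>0$ for every $t>0$.

We will use two standard estimates. For $R\in\intcurr_m(C)$ let
\[
\F_C(R)=\inf\{d_F^Z(R,0):\ Z\textrm{ contains } C \textrm{ isometrically}\}.
\]
The first estimate says that if $\varphi:C\to C'$ is $L$-Lipschitz with
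$L\ge1$, then
\begin{equation}\label{lip}
\F_{C'}(\varphi_\#R)\le L^{m+1}\F_C(R).
\end{equation}
To see this, embed $C'$ in $\ell^\infty$, extend $\varphi$ one coordinate
at a time to an $L$-Lipschitz map $Z\to\ell^\infty$, and push forward any
decomposition $R=P+\partial Q$.

For the second, let $T\in\intcurr_m(Z)$ with $Z$ bounded, and let $h\ge0$
be a $2$-Lipschitz function on $Z$. Give $Z\times\R$ the sum metric and
put $\Gamma(t,x)=\Gamma_t(x)=(x,th(x))$ for $t\in[0,1]$. Each $\Gamma_t$
is $3$-Lipschitz and $t\mapsto\Gamma_t(x)$ has speed $h(x)$. So the
formula in Theorem~\ref{product} gives
$\mass(\Gamma_\#([0,1]\times R))\le(k+1)3^k\int h\,d\|R\|$. Taking $R=T$
and $R=\partial T$, we obtain
\begin{equation}\label{graph}
d_F^{Z\times\R}(\Gamma_{0\#}T,\Gamma_{1\#}T)\le
(m+1)3^m\int h\,d\big(\|T\|+\|\partial T\|\big).
\end{equation}

\subsection{$\delta$-Covers and Separated Actions}\label{sub-delta}

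Let $X$ be a connected, locally path connected metric space. Its
$\delta$-cover $\tilde X^\delta$ is the regular cover corresponding to the
subgroup $\pi_1(X,\delta,p)\subset\pi_1(X,p)$ generated by the loops
$\alpha^{-1}\beta\alpha$, where $\beta$ is a loop in some open ball of
radius $\delta$ \cite{Spa,SorWei1}. Local path connectedness of
$M_\infty$ enters this paper only where $\tilde M_\infty^\delta$ is
mentioned.

\begin{defn}
An isometric action of a finite group $G$ on a metric space $W$ is
$s$-separated, where $s>0$, if $d(w,gw)\ge2s$ for all $w\in W$ and
$g\ne1$.
\end{defn}

We write $\pi:W\to W/G$ for the projection and use the quotient metric
$d(\pi v,\pi w)=\min_g d(v,gw)$. For an $s$-separated action the triangle
inequality gives
\begin{gather}
\pi^{-1}\big(B(\pi w,t)\big)=\bigsqcup_{g\in G}B(gw,t)
\quad\textrm{ for } t\le s, \label{even}\\
d(\pi v,\pi w)=d(v,w)\quad\textrm{ whenever } d(v,w)\le s. \label{local}
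\end{gather}
Each ball on the right of (\ref{even}) maps homeomorphically onto
$B(\pi w,t)$. Thus $\pi$ evenly covers all open balls of radius $s$. Call
a closed ball in $W$ \emph{small} if its radius is at most $s/2$. By
(\ref{local}), $\pi$ maps a small ball isometrically onto a closed ball
of the same radius. In particular $W$ is complete and separable if and
only if $W/G$ is.

\begin{lem}\label{lem-delta}
If $M$ satisfies (\ref{Dm}) and $\tilde M^\delta$ has order $N$, then the
deck group $G$ acts $\delta$-separatedly, $\tilde M^\delta/G$ is isometric
to $M$, and $\diam(\tilde M^\delta)\le2ND_0$.
\end{lem}

\begin{proof}
The cover is regular and paths lift with the same length, so the quotient
is $M$. A path from $a$ to $ga$ of length less than $2\delta$ projects to
a loop in $B(\pi a,\delta)$. This loop lifts closed, so $g=1$. Finally,
$\tilde M^\delta$ is connected and is the union of the $N$ closed balls of
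radius $D_0$ about an orbit.
\end{proof}

\section{Lifting Currents and Fillings}\label{sec-lift}

In this section $G$ is a group of order $N$ acting on a complete
separable space $W$.

\begin{lem}\label{lem-lift}
Suppose the action is $s$-separated. For each current $R$ on $W/G$ there
is a unique current $\pi^*R$ on $W$ such that
\begin{equation}\label{char}
\pi_\#\big((\pi^*R)\rstr B\big)=R\rstr\pi(B)
\quad\textrm{ for every small ball } B.
\end{equation}
The map $\pi^*$ is additive and has the following properties.
\begin{enumerate}
\item[(a)] $\mass(\pi^*R)\le N\mass(R)$ and $\set(\pi^*R)=\pi^{-1}(\set(R))$.
\item[(b)] If $R$ is integral, so is $\pi^*R$, and
$\partial\pi^*R=\pi^*\partial R$.
\item[(c)] Let $q:V\to V/G$ come from another separated action, and let
$\iota:W\to V$ be an equivariant Lipschitz map inducing an isometric
inclusion $W/G\subset V/G$. Then $\iota_\#\pi^*R=q^*R$.
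\end{enumerate}
\end{lem}

\begin{proof}
Uniqueness holds because $\pi$ is an isometry on small balls. For
existence, choose small balls $B_i$ and a countable Borel partition of
$W/G$ into sets $E_i\subset\pi(B_i)$. Let $\sigma_i=(\pi|_{B_i})^{-1}$ and
set
\[
\pi^*R=\sum_i\sum_{g\in G}(g\sigma_i)_\#(R\rstr E_i).
\]
This converges in mass, has mass at most $N\mass(R)$, and is integer
rectifiable when $R$ is. For $x\in E_i$ the points $g\sigma_i(x)$ list the
fiber over $x$. Exactly one of them lies in $B$ if $x\in\pi(B)$, and none
does otherwise. This proves (\ref{char}). The same reasoning applied to
the maps $\iota g\sigma_i$ proves (c). By (\ref{char}) we have
$\|\pi^*R\|(B)=\|R\|(\pi(B))$, which completes (a).

For (b) we must show that $\pi^*R(1,f,u)=(\pi^*\partial R)(f,u)$ for every
test form $(f,u)=(f,u_1,\dots,u_{k-1})$. First suppose $f$ vanishes
outside $B(w,s/4)$, and let $B=\bar B(w,s/2)$. Transfer $f$ and $u$ from
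$B$ to $\pi(B)$, and extend them to Lipschitz functions $f'$ and $u'$ on
$W/G$, with $f'=0$ off $\pi(B)$. Locality and (\ref{char}) give
\[
\pi^*R(1,f,u)=R(1,f',u')=\partial R(f',u')=(\pi^*\partial R)(f,u).
\]
For general $f$, take a dense sequence $w_i$ in $W$ and put $\chi_0=0$ and
$\chi_n=\max_{i\le n}(1-4d(\cdot,w_i)/s)^+$. Since $\chi_i-\chi_{i-1}$
vanishes outside $B(w_i,s/4)$, the identity holds for $f\chi_n$. These
functions are uniformly bounded, uniformly Lipschitz, and converge to $f$
pointwise, so it holds for $f$.
\end{proof}

A filling of $R$ lies in some larger space, over which no cover is given.
The next proof supplies one.

\begin{prop}\label{prop-fill}
If the action is $\delta$-separated and $\diam(W)\le D$, then every
$R\in\intcurr_m(W/G)$ satisfies
\[
\F_W(\pi^*R)\le c\,\F_{W/G}(R),\qquad
c=N\,(1+8/\delta)\,(1+4D/\delta)^{m+1}.
\]
\end{prop}

\begin{proof}
Suppose $W/G\subset Z$ and $R=P+\partial Q$ in $Z$. Let $r=\delta/8$, and
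let $U$ be given by Theorem~\ref{slice} for $\rho=d(\cdot,W/G)$. Then
$Q'=Q\rstr U$ and $P'=R-\partial Q'$ are integral currents on $U$. Since
$R=R\rstr U=P\rstr U+(\partial Q)\rstr U$, we have
\begin{equation}\label{cut}
\mass(P')+\mass(Q')\le(1+1/r)\big(\mass(P)+\mass(Q)\big).
\end{equation}

We now extend the cover over $U$. For $z\in U$ consider the $G$-invariant
function
\[
b_z(w)=\big(2r-d(z,\pi w)\big)^+ ,\qquad w\in W.
\]
Its supremum exceeds $r$, because $\rho(z)<r$. Whenever $b_z(a)>0$, call
$b_z\cdot 1_{B(a,\delta)}$ a \emph{bump} over $z$. Fix one such $a$. If
$b_z(w)>0$ then $d(\pi w,\pi a)<4r=\delta/2$, so $w$ lies in one of the
balls $B(ga,\delta/2)$. Two points in the same ball are less than $\delta$
apart, and two points in different balls are more than $\delta$ apart.
Hence the bumps over $z$ are exactly the $N$ functions
$b_z\cdot1_{B(ga,\delta/2)}$. They have disjoint supports and height
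greater than $r$, and $G$ permutes them simply transitively. So the
action $g(z,b)=(z,b\circ g^{-1})$ on
\begin{gather*}
V=\{(z,b):\ z\in U,\ b\textrm{ is a bump over }z\},\\
d\big((z,b),(z',b')\big)=\max\{d(z,z'),\,\|b-b'\|_\infty\},
\end{gather*}
is $(r/2)$-separated, and its orbits are the fibers of the projection
$q:V\to U$.

In fact $V/G=U$ isometrically. For this it suffices to find, over any
$z$ and $z'$, bumps with $|b-b'|\le|b_z-b_{z'}|$, since
$|b_z-b_{z'}|\le d(z,z')$. If $b_z$ and $b_{z'}$ are both positive at some
point $a$, restrict both to $B(a,\delta)$. If they are nowhere both
positive, any two bumps will do.

By (\ref{local}), the formula $\iota(a)=\big(\pi a,(2r-d(a,\cdot))^+\big)$
defines a map $\iota:W\to V$. It is equivariant and $1$-Lipschitz, and it
induces the inclusion $W/G\subset U$. Evaluating bumps at $a$ shows that
$d(\iota a,\iota a')\ge\min\{2r,d(a,a')\}$. So $\iota^{-1}:\iota(W)\to W$ is
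Lipschitz with constant $1+D/(2r)$. By Lemma~\ref{lem-lift},
\[
\iota_\#\pi^*R=q^*P'+\partial\, q^*Q'\quad\textrm{ in }V,
\]
and therefore
$\F_{\iota(W)}(\iota_\#\pi^*R)\le N\big(\mass(P')+\mass(Q')\big)$. Apply
(\ref{lip}) to $\iota^{-1}$, use (\ref{cut}), and take the infimum over
$Z$, $P$ and $Q$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

Write $M_\infty=(X,d,T)$, and let $T_j$ be integration over $M_j$. Place
$\bar X$ and all the $M_j$ in a space $Z$ as in Theorem~\ref{embed}. There
are finitely many groups of order $N$, so we may assume that all the deck
groups are one group $G$. Integration over $\tilde M_j^\delta$ satisfies
(\ref{char}), so it equals $\pi_j^*T_j$. The proof consists of three
claims.

\medskip
\noindent Claim 1: {\em After passing to a subsequence, the distances in
$\tilde M_j^\delta$ define a complete space $\bar Y$ with a
$\delta$-separated action of $G$ and with $\bar Y/G=\bar X$.}
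\medskip

Choose a dense sequence $x^i$ in $X$, points $p_j^i\in M_j$ converging to
$x^i$ in $Z$, and lifts $a_j^i\in\tilde M_j^\delta$ of $p_j^i$. Introduce
symbols $gy^i$ for $g\in G$ and $i\in\mathbb N$. By Lemma~\ref{lem-delta}
and a diagonal argument, we may assume that all the limits
\begin{equation}\label{limit}
d(gy^i,g'y^k):=\lim_{j\to\infty}d(ga_j^i,g'a_j^k)\le 2ND_0
\end{equation}
exist. They form a pseudometric. Let $\bar Y$ be the associated complete
metric space. Left multiplication extends to an isometric action of $G$
on $\bar Y$, which is $\delta$-separated because the actions on
$\tilde M_j^\delta$ are. Moreover
\[
\min_g d(y^i,gy^k)=\lim_{j\to\infty}d(p_j^i,p_j^k)=d(x^i,x^k).
\]
So $\bar Y/G$ is the completion of $\{x^i\}$, which is $\bar X$. This
proves Claim 1.

Let $\pi:\bar Y\to\bar X$ be the projection and define
\[
M_\infty^\delta=(Y,d,\pi^*T),\qquad Y=\pi^{-1}(X).
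\]
The set $Y$ is dense in $\bar Y$, so this is an integral current space by
Lemma~\ref{lem-lift}.

\medskip
\noindent Claim 2: {\em Along this subsequence,
$\tilde M_j^\delta\Fto M_\infty^\delta$.}
\medskip

Fix $n$. Take $j$ so large that, for all $i,k\le n$ and $g,g'\in G$, both
$d_Z(p_j^i,x^i)$ and the error in (\ref{limit}) are at most $1/n$. Extend
the metrics of the two pieces to $W=\tilde M_j^\delta\sqcup\bar Y$ by
\[
d(a,y)=\frac1n+\min_{g\in G,\ i\le n}\big(d(a,ga_j^i)+d(gy^i,y)\big),
\qquad a\in\tilde M_j^\delta,\ y\in\bar Y.
\]
The triangle inequality holds because crossing twice costs $2/n$, which
exceeds the error in (\ref{limit}). The action of $G$ on $W$ is isometric
and $\delta$-separated, and $\diam(W)\le 4ND_0+1$. By
Lemma~\ref{lem-lift}(c) and Proposition~\ref{prop-fill},
\begin{equation}\label{up}
d_\F(\tilde M_j^\delta,M_\infty^\delta)\le\F_W(\pi_j^*T_j-\pi^*T)
\le c\,\F_{W/G}(T_j-T),
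\end{equation}
with $c$ independent of $j$ and $n$.

It remains to compare $W/G=M_j\sqcup\bar X$ with $Z$. Let
\[
h_n(x)=\frac2n+2\min_{i\le n}d(x,x^i),\qquad x\in\bar X.
\]
For $p\in M_j$ and $x\in\bar X$, using the point $x^i$ nearest to $x$, we
get
\[
d_{W/G}(p,x)=\frac1n+\min_{i\le n}\big(d(p,p_j^i)+d(x^i,x)\big)
\le d_Z(p,x)+h_n(x).
\]
The right side is the distance from $(p,0)$ to $(x,h_n(x))$ in
$Z\times\R$. So the natural map from
$(M_j\times\{0\})\sqcup\operatorname{graph}(h_n)\subset Z\times\R$ onto
$W/G$ is $1$-Lipschitz. By (\ref{lip}), and by (\ref{graph}) applied on
$\bar X$,
\begin{equation}\label{down}
\F_{W/G}(T_j-T)\le d_F^Z(T_j,T)+(m+1)3^m\int h_n\,
d\big(\|T\|+\|\partial T\|\big).
\end{equation}
Combine (\ref{up}) and (\ref{down}), and let $j\to\infty$ and then
$n\to\infty$. The functions $h_n$ are bounded and decrease to $0$ on
$\bar X$, so the integral tends to $0$. This proves Claim 2.

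\medskip
\noindent Claim 3: {\em The components of $Y$ are as described in
Theorem~\ref{main}.}
\medskip

The map $\pi:Y\to X=Y/G$ is open and closed, and $X$ is connected. So
every nonempty open and closed subset of $Y$ maps onto $X$. Fix $p\in X$,
and among these subsets choose one, $Y_0$, containing the fewest points
of $\pi^{-1}(p)$. It is connected, since splitting it would produce such
a subset with fewer. Thus $Y_0$ is a component. Its translates $gY_0$ fill
$Y$, so they are all the components, and they are isometric.

Let $H\subset G$ be the stabilizer of $Y_0$. There are $N_1=[G:H]$
components. Given $y\in Y_0$, choose $t\le\delta$ such that the ball
$B(y,t)$ of $Y$ lies in $Y_0$. By (\ref{even}), the preimage of
$B(\pi y,t)$ in $Y_0$ is $\bigsqcup_{g\in H}B(gy,t)$. So $Y_0\to X$ is a
covering of order $N_2=|H|$, and $N_1N_2=N$.

Finally, by (\ref{even}) every open ball of radius $\delta$ in $X$ is
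evenly covered by $Y$, so loops in such a ball lift to loops. Hence
$\pi_1(X,\delta,p)$ lies in the image of $\pi_1(Y_0,y)$, for any
$y\in Y_0$ over $p$. By the lifting criterion \cite[Chapter 2]{Spa}, the
map $\tilde M_\infty^\delta\to X$ factors through a covering map
$\tilde M_\infty^\delta\to Y_0$. Composing with elements of $G$ gives the
same conclusions for the other components. This proves Claim 3 and
Theorem~\ref{main}. \qed

\section{Open Questions}

Sinaei and Sormani give an example in which $\delta$-covers of infinite
order have no pointed intrinsic flat limit \cite{SinSor}. There the
number of lifts of a point inside a ball of fixed radius is unbounded.

\begin{quest}
Suppose that for each $R$ the number of points of any one orbit in any
ball of radius $R$ in $\tilde M_j^\delta$ is bounded independently of $j$.
Is there a local form of Proposition~\ref{prop-fill} that gives pointed
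convergence of these covers, again without a bound on volume?
\end{quest}

\begin{thebibliography}{Wen11}

\bibitem[AHP19]{AHP} H.~Adams, M.~Heim and C.~Peterson,
\emph{Metric thickenings and group actions}, arXiv:1911.00732.

\bibitem[AK00]{AK} L.~Ambrosio and B.~Kirchheim,
\emph{Currents in metric spaces}, Acta Math. 185 (2000), 1--80.

\bibitem[BBI01]{BBI} D.~Burago, Y.~Burago and S.~Ivanov,
\emph{A Course in Metric Geometry}, Amer. Math. Soc., 2001.

\bibitem[FY92]{FY} K.~Fukaya and T.~Yamaguchi,
\emph{The fundamental groups of almost nonnegatively curved manifolds},
Ann. of Math. 136 (1992), 253--333.

\bibitem[Gro83]{Gro} M.~Gromov,
\emph{Filling Riemannian manifolds},
J. Differential Geom. 18 (1983), 1--147.

\bibitem[PS18]{PS} P.~Pankka and E.~Soultanis,
\emph{Pull-back of metric currents and homological boundedness of
BLD-elliptic spaces}, arXiv:1809.03009.

\bibitem[SS14]{SinSor} Z.~Sinaei and C.~Sormani,
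\emph{Intrinsic flat convergence of covering spaces}, arXiv:1409.7118.

\bibitem[Sor14]{Sor-AA} C.~Sormani,
\emph{Intrinsic flat Arzela-Ascoli theorems}, arXiv:1402.6066.

\bibitem[SW01]{SorWei1} C.~Sormani and G.~Wei,
\emph{Hausdorff convergence and universal covers},
Trans. Amer. Math. Soc. 353 (2001), 3585--3602.

\bibitem[SW04]{SorWei3} C.~Sormani and G.~Wei,
\emph{The covering spectrum of a compact length space},
J. Differential Geom. 67 (2004), 35--77.

\bibitem[SW11]{SorWen} C.~Sormani and S.~Wenger,
\emph{The intrinsic flat distance between Riemannian manifolds and other
integral current spaces}, J. Differential Geom. 87 (2011), 117--199.

\bibitem[Spa66]{Spa} E.~Spanier,
\emph{Algebraic Topology}, McGraw-Hill, 1966.

\bibitem[Wen05]{Wen-iso} S.~Wenger,
\emph{Isoperimetric inequalities of Euclidean type in metric spaces},
Geom. Funct. Anal. 15 (2005), 534--554.

\bibitem[Wen11]{Wen-cpt} S.~Wenger,
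\emph{Compactness for manifolds and integral currents with bounded
diameter and volume}, Calc. Var. Partial Differential Equations 40
(2011), 423--448.

\end{thebibliography}

\end{document}
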